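\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\schlicht}{{\mathcal S}}

\begin{document}

\title[The integral means spectrum near the exponent two]
{A quadratic estimate for the integral means spectrum
near the exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Hedenmalm estimated the universal integral means spectrum of
bounded conformal mappings at complex exponents $2-\tau$, with a remainder
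of order $|\tau|^2\log(1/|\tau|)$. We give a short proof of their theorem,
which yields the smaller remainder $16|\tau|^2$. The proof consists of a
power series computation and an elementary moment bound for a truncated
Marcinkiewicz--Zygmund integral.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Integral means with complex exponents.}
We write $\schlicht_b$ for the class of bounded univalent functions
$\varphi$ on the unit disk $\D$ with $\varphi(0)=0$ and $\varphi'(0)=1$.
Powers of $\varphi'$ are formed with the branch of $\log\varphi'$ that
vanishes at $0$. For $t\in\C$, put
$$
M_t(r)=\frac1{2\pi}\int_{-\pi}^{\pi}
\big|[\varphi'(r\e^{\imag\theta})]^t\big|\,\diff\theta,\qquad 0<r<1,
$$
and let $\beta_\varphi(t)$ be the infimum of all $\beta>0$ such that
$M_t(r)=O((1-r)^{-\beta})$ as $r\to1^-$. The {\em universal integral means
spectrum} is
$$
\mathrm B_b(t)=\sup_{\varphi\in\schlicht_b}\beta_\varphi(t);
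$$
see \cite{Mak,HedSol} for surveys. The real part of $t$ registers how
$\varphi$ stretches, and the imaginary part how it rotates.
\medskip

\noindent{\bf The estimate near the exponent two.}
Jones and Makarov \cite{JonMak} proved that
$\mathrm B_b(2-\tau)\le1-\tau+O(\tau^2)$ for small real $\tau$. For
complex $\tau$, the main theorem of Baranov and Hedenmalm
\cite[Theorem 1.1]{BarHed} states that
\begin{equation}
\mathrm B_b(2-\tau)\le1-\re\tau+\bigg[\frac{9\e^2}{2}+o(1)\bigg]\,
|\tau|^2\log\frac1{|\tau|}\quad\text{as}\quad|\tau|\to0,
\label{eq-BH}
\end{equation}
and they raised the problem of removing the logarithm. We prove the
following.

\begin{thm}
For every $\tau\in\C$,
$$
\mathrm B_b(2-\tau)\le1-\re\tau+16\,|\tau|^2.
$$
\label{thm-main}
\end{thm}

This contains \eqref{eq-BH}, with $0$ in place of $9\e^2/2$. The order
$|\tau|^2$ cannot be improved (Remark \ref{rem-sharp}); we make no such
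claim for the constant $16$.

On the real line a better constant is known. Binder, Ivrii, Prause, and
Smirnov \cite{BIPS}, shortening and strengthening OpenAI's proof of
Brennan's conjecture \cite{OpenAI}, recently showed that
$\mathrm B_b(t)\le t^2/4$ for $-2\le t\le2$. They count the critical points
of a family of potentials, and apply the area formula. Their theorem
concerns real exponents, so it does not give \eqref{eq-BH}. For nonreal
$\tau$, we know of no earlier proof of \eqref{eq-BH} other than the
original one; see \cite{Jin} for a recent account of the complex case.
\medskip

\noindent{\bf The estimate for the Green function.}
As in \cite{BarHed}, the result can be expressed without the conformal
mapping. Let $\Omega$ be a bounded simply connected domain containing $0$,
and let $G$ be its Green function, normalized by
$G(\xi)=\log|\xi|^2+O(1)$ near $0$. The function $\xi\,\partial G(\xi)$ is
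holomorphic and zero-free in $\Omega$, and equals $1$ at $0$; we form its
powers with the logarithm that vanishes at $0$. Throughout,
$\diff A=\pi^{-1}\diff x\,\diff y$, and $|\Omega|_A=\int_\Omega\diff A$.

\begin{cor}
If $\tau\in\C$ and $\alpha>-\re\tau+16|\tau|^2$, then
$$
\int_\Omega\big|[\xi\,\partial G(\xi)]^\tau\big|\,|G(\xi)|^\alpha\,
\diff A(\xi)<+\infty.
$$
\label{cor-green}
\end{cor}

\noindent{\bf Discussion of the method.}
The plan is that of \cite{BarHed}, which goes back to \cite{JonMak} and
\cite{CarJon}: bound $\log[(1-|z|^2)\varphi'(z)]$ in terms of a
Marcinkiewicz--Zygmund integral over $\varphi(\D)$, and show that this
integral is exponentially integrable. We change both steps.

For the first step, Baranov and Hedenmalm use H\"older's inequality with
exponent $2+\kappa$. The resulting kernel has mass of order $1/\kappa$,
and their choice $1/\kappa=\log(1/|\tau|)$ produces the logarithm in
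\eqref{eq-BH}. We use instead the inequality
$$
u\le\eps+(u-\eps)_+,\qquad\text{where}\quad x_+=\max\{x,0\}.
$$
The resulting kernel has mass $1$ for every $\eps>0$, and no optimization
is needed. A related device, the dilation of Whitney cubes by a large fixed
factor, appears in the work of Koskela and Rohde \cite{KosRoh} on mean
porosity.

Exponential integrability of Marcinkiewicz integrals is due to Carleson
\cite{Car} and Zygmund \cite{Zyg}, and \cite{BarHed} follows Zygmund in
deriving it from the Hardy--Littlewood maximal theorem. For the second
step, we bound the moments directly, by ordering the variables of
integration. Such ordering is familiar from Khas'minski\u\i's lemma
\cite{Kha} in probability; here the variables are ordered by distance
rather than by time.

The proof uses no result from the papers just cited. In particular, it
needs no maximal function, Sobolev imbedding, or distortion theorem.

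\section{A pointwise estimate for conformal mappings}

\noindent{\bf The truncated integral.}
Fix $\varphi\in\schlicht_b$ and put $\Omega=\varphi(\D)$. The conformal
radius $\varrho$ of $\Omega$ is given by
$$
\varrho(f(w))=(1-|w|^2)\,|f'(w)|,\qquad w\in\D,
$$
where $f$ is any conformal mapping of $\D$ onto $\Omega$. The choice of $f$
does not matter, since $(1-|w|^2)|\sigma'(w)|=1-|\sigma(w)|^2$ for
automorphisms $\sigma$ of $\D$. For $\eps>0$, we define
\begin{equation}
I_\eps(\xi)=\eps\int_\Omega
\bigg(\frac{\varrho(\eta)}{|\eta-\xi|}-\eps\bigg)_+
\frac{\diff A(\eta)}{\varrho(\eta)^2},\qquad\xi\in\Omega.
\label{eq-I}
\end{equation}
We also abbreviate
$$
\ell(z)=1+\log\frac1{1-|z|^2},\qquad z\in\D.
$$
\smallskip

\noindent{\bf The basic inequality.}
The identity \eqref{eq-rep} below is an integrated reproducing formula for
a weighted Bergman space. It takes the place of the identities in
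\cite[Section 3]{BarHed}.

\begin{prop}
Let $f$ map $\D$ conformally onto $\Omega$, and put
$$
h(z)=\log\frac{f(z)-f(0)}{zf'(0)},\qquad h(0)=0.
$$
Then, for $z\in\D$ and $\eps>0$,
$$
|h(z)|\le\eps\Big(\ell(z)+\sqrt{\ell(z)}\Big)+\frac4\eps\,I_\eps(f(0)).
$$
\label{prop-basic}
\end{prop}

\begin{proof}
As $f$ is univalent, $h(w)=\sum_{n\ge1}c_nw^n$ is holomorphic in $\D$.
Consider
\begin{align*}
g(w)&=\frac{f'(w)}{f(w)-f(0)}=\frac1w+\sum_{n\ge1}nc_nw^{n-1},\\
K(w)&=\frac{z}{1-z\bar w}+\frac{z}{(1-z\bar w)^2}
=\sum_{n\ge1}(n+1)z^n\bar w^{n-1}.
\end{align*}
The mean of $gK$ over the circle $|w|=r$ is
$\sum_{n\ge1}n(n+1)c_nz^nr^{2n-2}$; the term $1/w$ contributes nothing.
This series converges uniformly for $0\le r\le1$, and
$\int_0^1r^{2n-2}(1-r^2)\,2r\,\diff r=1/(n(n+1))$. Integrating first over
circles, we therefore have
\begin{equation}
h(z)=\int_\D(1-|w|^2)\,g(w)K(w)\,\diff A(w).
\label{eq-rep}
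\end{equation}

We need two bounds for $K$. Since
$\int_\D|1-z\bar w|^{-2}\diff A(w)=\sum_{n\ge0}|z|^{2n}/(n+1)\le\ell(z)$,
the Cauchy--Schwarz inequality gives
$$
\int_\D|K|\,\diff A\le\sqrt{\ell(z)}+\ell(z).
$$
Also, since $(2-x)(1+x)^2=4-(1-x)^2(2+x)\le4$ for $0\le x\le1$,
$$
|K(w)|\le\frac1{1-|w|}+\frac1{(1-|w|)^2}
=\frac{2-|w|}{(1-|w|)^2}\le\frac{4}{(1-|w|^2)^2}.
$$
Put $u(w)=(1-|w|^2)|g(w)|$. From \eqref{eq-rep} and
$u\le\eps+(u-\eps)_+$, we get
$$
|h(z)|\le\eps\Big(\ell(z)+\sqrt{\ell(z)}\Big)
+4\int_\D(u(w)-\eps)_+\frac{\diff A(w)}{(1-|w|^2)^2}.
$$
The substitution $\eta=f(w)$ turns $u(w)$ into $\varrho(\eta)/|\eta-f(0)|$,
and $(1-|w|^2)^{-2}\diff A(w)$ into $\varrho(\eta)^{-2}\diff A(\eta)$. So
the last integral equals $I_\eps(f(0))/\eps$.
\end{proof}

\noindent{\bf The growth of $\log(\varphi(z)/z)$.}
We repeat an observation from \cite[Section 4]{BarHed}. Let
$\Phi(z)=\log(\varphi(z)/z)=\sum_{n\ge1}b_nz^n$. The holomorphic function
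$\Phi'=\varphi'/\varphi-1/z$ is in $L^2(\D)$, because
$\int_\D|\varphi'|^2\diff A=|\Omega|_A$ is finite, while univalence keeps
$\varphi$ away from $0$ for $|z|\ge\frac12$. Thus
$C_\varphi^2=\sum_nn|b_n|^2$ is finite, and by the Cauchy--Schwarz
inequality,
\begin{equation}
|\Phi(z)|\le C_\varphi\sqrt{\ell(z)},\qquad z\in\D.
\label{eq-Phi}
\end{equation}
\smallskip

\noindent{\bf Moving the base point.}
The function we wish to control is
$$
L(z)=\log\varphi'(z)+\log(1-|z|^2),\qquad z\in\D.
$$

\begin{cor}
For $z\in\D$ and $\eps>0$,
$$
|L(z)|\le\eps\,\ell(z)+(\eps+C_\varphi)\sqrt{\ell(z)}
+\frac4\eps\,I_\eps(\varphi(z)).
$$
\label{cor-L}
\end{cor}

\begin{proof}
We apply Proposition \ref{prop-basic} to
$f_z(w)=\varphi\big(\frac{z-w}{1-\bar zw}\big)$, and write $h_z$ for the
associated logarithm. We have $f_z(0)=\varphi(z)$, $f_z(z)=0$, and
$f_z'(0)=-(1-|z|^2)\varphi'(z)$, so that
$$
\exp h_z(z)=\frac{\varphi(z)}{z(1-|z|^2)\varphi'(z)}
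=\exp\big(\Phi(z)-L(z)\big).
$$
Both $h_z(z)$ and $\Phi(z)-L(z)$ are continuous in $z$ and vanish at $0$,
so they are equal. The assertion follows from the proposition and
\eqref{eq-Phi}.
\end{proof}

\section{Truncated Marcinkiewicz--Zygmund integrals}

\noindent{\bf Exponential integrability.}
The point of the next estimate is that it does not depend on $\eps$.

\begin{lem}
For $\eps>0$ and $0\le\lambda<\frac14$,
$$
\int_\Omega\e^{\lambda I_\eps}\,\diff A\le\frac{|\Omega|_A}{1-4\lambda}.
$$
\label{lem-exp}
\end{lem}

\begin{proof}
Write $I_\eps(\xi)=\int_\Omega k_\eta(|\eta-\xi|)\,\diff A(\eta)$, where
$k_\eta(s)=\eps\varrho(\eta)^{-2}(\varrho(\eta)/s-\eps)_+$. The function
$k_\eta$ is nonincreasing, and
\begin{equation}
\int_\C k_\eta(|\xi|)\,\diff A(\xi)
=\frac{2\eps}{\varrho(\eta)^2}\int_0^{\varrho(\eta)/\eps}
\big(\varrho(\eta)-\eps s\big)\,\diff s=1.
\label{eq-mass}
\end{equation}
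For $n\ge1$, express $I_\eps(\xi)^n$ as the integral of
$\prod_jk_{\eta_j}(|\eta_j-\xi|)$ over $\Omega^n$. By symmetry, at the cost
of a factor $n!$, we may restrict the integration to the set where
$$
|\eta_1-\xi|\ge|\eta_2-\xi|\ge\dots\ge|\eta_n-\xi|.
$$
On that set, $|\eta_j-\xi|\ge\frac12|\eta_j-\eta_{j+1}|$ for $j<n$, by the
triangle inequality. Hence
$$
I_\eps(\xi)^n\le n!\int_{\Omega^n}k_{\eta_n}(|\eta_n-\xi|)
\prod_{j=1}^{n-1}k_{\eta_j}\big(\tfrac12|\eta_j-\eta_{j+1}|\big)\,
\diff A(\eta_1)\cdots\diff A(\eta_n).
$$
Now integrate with respect to $\xi,\eta_n,\dots,\eta_1$, in this order. By
\eqref{eq-mass}, the variable $\xi$ contributes a factor at most $1$, and
each of $\eta_n,\dots,\eta_2$ a factor at most $4$. The last variable
contributes $|\Omega|_A$. Thus
$\int_\Omega I_\eps^n\,\diff A\le n!\,4^{n-1}|\Omega|_A$, and it remains to
sum the exponential series.
\end{proof}

\section{The proof of the main theorem}

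\noindent{\bf A weighted area estimate.}
Let $\tau\in\C$ and $R>16|\tau|^2$. Choose $\eps>16|\tau|$ with
$\eps|\tau|<R$, and put $\lambda=4|\tau|/\eps<\frac14$. Since
$\sqrt\ell=o(\ell)$ as $\ell\to+\infty$, Corollary \ref{cor-L} gives
$$
|\tau L(z)|\le R\log\frac1{1-|z|^2}+\lambda I_\eps(\varphi(z))+C,
\qquad z\in\D,
$$
with $C$ independent of $z$. Consequently, by Lemma \ref{lem-exp},
\begin{multline}
\int_\D\big|[\varphi'(z)]^{2-\tau}\big|\,(1-|z|^2)^{R-\re\tau}\,\diff A(z)\\
=\int_\D\big|\e^{-\tau L(z)}\big|\,(1-|z|^2)^R\,|\varphi'(z)|^2\,\diff A(z)
\le\e^C\int_\Omega\e^{\lambda I_\eps}\,\diff A<+\infty.
\label{eq-area}
\end{multline}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $\beta=1-\re\tau+R$, which is positive because
$1-|\tau|+16|\tau|^2>0$. As $[\varphi']^{2-\tau}$ is holomorphic, the means
$M_{2-\tau}(r)$ are nondecreasing in $r$. Therefore,
$$
\frac{(1-r^2)^\beta}{\beta}\,M_{2-\tau}(r)\le
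\int_r^1M_{2-\tau}(s)\,(1-s^2)^{\beta-1}\,2s\,\diff s,
$$
and the right hand side is bounded by the integral in \eqref{eq-area}. So
$\beta_\varphi(2-\tau)\le1-\re\tau+R$. Let $R$ decrease to $16|\tau|^2$,
and take the supremum over $\varphi\in\schlicht_b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-green}]
After a dilation, $\Omega=\varphi(\D)$ with $\varphi\in\schlicht_b$. Since
$G(\varphi(z))=\log|z|^2$, the integral in question equals
$$
\int_\D\big|\e^{\tau\Phi(z)}\big|\,\big|[\varphi'(z)]^{2-\tau}\big|\,
\bigg(\log\frac1{|z|^2}\bigg)^\alpha\diff A(z).
$$
This converges near $0$. Near the unit circle, $\log(1/|z|^2)$ is
comparable to $1-|z|^2$, and \eqref{eq-Phi} shows that
$\e^{\tau\Phi(z)}=O((1-|z|^2)^{-\delta})$ for every $\delta>0$. It suffices
to use \eqref{eq-area} with $16|\tau|^2<R<\alpha+\re\tau$.
\end{proof}

\begin{rem}
The standard spiral example shows that a quadratic remainder is necessary.
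Let $t=2-\imag y$ with $y\ne0$ real, and put $a=1-\bar t/|t|$, so that
$|a|^2=2\re a>0$. Since $|\im\log(1-z)|<\pi/2$, the values of $a\log(1-z)$
lie in a strip whose vertical sections are open segments of length
$\pi|a|^2/\re a=2\pi$. Hence $\varphi(z)=(1-(1-z)^a)/a$ is univalent, and it
is bounded because $\re a>0$. For this mapping,
$|[\varphi'(z)]^t|=|1-z|^{-|t|}$, so that
$$
\mathrm B_b(2-\imag y)\ge|t|-1=1+\frac{y^2}{4}+O(y^4)
\quad\text{as}\quad y\to0.
$$
\label{rem-sharp}
\end{rem}

\end{document}
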